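\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fp}{\textsc{FadingPerceptron}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Nearly Optimal Private Algorithms for Positive Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many constraints a polynomial-time differentially private algorithm must violate in order to approximately solve a packing, covering or mixed packing-covering LP. With $d$ variables, width $W$ and accuracy $\alpha$, the answer is $\min\{d,W/\alpha^{2}\}/\epsilon$. This improves all four bounds of Ene, Nguyen, Nguyen and Vladu (2026). The bound $\tilde O(d/\epsilon)$ depends only logarithmically on the accuracy and also holds for general LPs with slack. The best previous polynomial-time bound there was $\tilde O(d^{1.5}/\epsilon)$, due to Chu and Zhang (2026), who left the gap to $d$ as their main open question. Our main algorithm is a second-order perceptron that releases only its last iterate and gradually removes any constraint that becomes too influential.
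\end{abstract}

\section{Introduction}

A linear program (LP) is positive if its coefficients and variables are nonnegative. Packing LPs describe the sharing of limited resources, covering LPs describe demands that must be met at low cost, and mixed packing-covering LPs contain both kinds of constraints. Often each constraint comes from one person and records a private budget or need. Differential privacy then asks that the published solution reveal little about any single constraint.

\citet{hsu} introduced this model. One constraint can move the feasible region arbitrarily, so a private solver has to give up on some constraints, and its quality is measured by their number $s$. For packing and covering LPs, \citet{ene26} obtained $s=\tilde O(d^{1.5}/(\alpha^{3.5}\epsilon))$, together with a bound in terms of the width of the instance and weaker bounds for mixed LPs. For general LPs with a margin or with slack, the dependence on the dimension has fallen from $d^{5}$ \citep{kaplan} to $d^{2}$ \citep{ene25} and recently to $d^{1.5}$ \citep{chu}. Linear dependence is necessary, but was known to be achievable only by an inefficient use of the exponential mechanism.

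In this work, we achieve nearly linear dependence on the dimension in polynomial time. We also achieve linear dependence on the width, and we show that the smaller of the two bounds is optimal up to logarithmic factors.

\subsection{Our contribution}

The following theorems summarize our results. Later sections give the logarithmic factors. As in earlier work, the optimal value $\opt$ (or the value $V$ below) and a bound on the entries are public.

\begin{thm}\label{thm:pure}
(cf.\ Theorems \ref{thm:width} and \ref{thm:dim}) There is a polynomial-time $(\epsilon,\delta)$-differentially private algorithm for packing LPs, and one for covering LPs, whose output has objective value within a factor $1\pm\alpha$ of $\opt$. With high probability, the output satisfies all but
\[
s=\tilde O\left(\frac1\epsilon\min\left\{d,\ \frac{A_{\max}\opt}{\alpha^{2}}\right\}\right)
\]
constraints up to a factor $1\pm\alpha$, where $A_{\max}$ is the largest entry of the constraint matrix.
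\end{thm}

\begin{thm}\label{thm:mixed}
(cf.\ Theorems \ref{thm:width} and \ref{thm:dim}) For a mixed LP $Px\le1$, $Cx\ge1$ that has a feasible point with $1^\top x=V$, the same guarantee on the constraints holds with
\[
s=\tilde O\left(\frac1\epsilon\min\left\{d,\ \frac{(P_{\max}+C_{\max})V}{\alpha^{2}}\right\}\right).
\]
\end{thm}

\begin{thm}\label{thm:general}
(cf.\ Theorem \ref{thm:dim}) Let $Ax\le b$, $x\ge0$ be an LP with entries of any sign, rows of norm at most $U$ and a feasible point of norm at most $R$. A polynomial-time $(\epsilon,\delta)$-differentially private algorithm finds $x\ge0$ such that, with high probability, $A_ix\le b_i+\alpha$ for all but $\tilde O\left(\frac d\epsilon\log\frac{2UR}{\alpha}\right)$ rows.
\end{thm}

Here $\tilde O$ hides factors polylogarithmic in $n,d,1/\alpha,1/\delta$ and the inverse failure probability, where $n$ is the number of constraints. In Theorem \ref{thm:mixed} it also hides one factor $\log(2+P_{\max}V)$.

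\begin{rem}
Theorem \ref{thm:lower} shows that Theorems \ref{thm:pure} and \ref{thm:mixed} are tight up to these factors, even against algorithms with unlimited running time. We have not tried to optimize the logarithms or the constants.
\end{rem}

\paragraph{Comparison with \citet{ene26}.}
For packing and covering LPs, their bounds are $\tilde O\big(\frac{(A_{\max}\opt)^{1.5}}{\alpha^2\epsilon}\big)$ and $\tilde O\big(\frac{d^{1.5}}{\alpha^{3.5}\epsilon}\big)$. We save a factor $\sqrt{A_{\max}\opt}$ in the first and $\sqrt d/\alpha^{3.5}$ in the second. For mixed LPs, their bounds are $\tilde O\big(\frac{P_{\max}C_{\max}\sqrt{P_{\max}+C_{\max}}V^{2.5}}{\alpha^{4.5}\epsilon}\big)$ and $\tilde O\big(\frac{d^3}{\alpha^6\epsilon}\big)$. Theorem \ref{thm:mixed} shows that mixed LPs are no harder than pure ones, up to logarithms.

\paragraph{Comparison with \citet{chu}.}
In the setting of Theorem \ref{thm:general}, they give an efficient algorithm with $\tilde O\big(\frac{d^{1.5}}{\epsilon}\sqrt{\log(UR/\alpha)}\big)$ violations, and a lower bound of $\Omega\big(\frac d\epsilon\log\min\{\frac{UR}{d\alpha},\frac\epsilon\delta\}\big)$. Their main open question is to close the gap between $d^{1.5}$ and $d$ in polynomial time. Theorem \ref{thm:general} does so for LPs, up to logarithmic factors. Their result keeps some advantages: it covers non-polyhedral symmetric cones, has no dependence on $n$, and has smaller powers of $\log(1/\delta)$ and $\log(UR/\alpha)$.

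\paragraph{Our technique.}
The earlier solvers privatize each iterate and pay for all of them by composition. Our main algorithm keeps its iterates secret. It reads sampled constraints one at a time and maintains a point $x$ and a matrix $H$. A violated constraint is scaled to have leverage at most about $\tau=1/\mathrm{polylog}(n/\delta)$ and is inserted by a least squares update. A stored constraint that becomes too influential is retired, and its weight in $H$ is then halved in every round. Halving keeps all leverages small, whereas deleting several constraints at once could leave another with leverage close to $1$. A determinant argument shows that there are only $\tilde O(d)$ insertions.

For privacy, we compare two runs that differ in one constraint, and we force them to make the same random decisions about all other constraints. The cost of forcing a decision depends on how much the two runs differ in the direction of that constraint. The main observation is that inserting or halving a constraint reduces a quadratic measure of the difference between the runs by about this cost. The costs therefore telescope, and their sum does not grow with the number of rounds.

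The width bound comes from multiplicative weights with a separate privacy account for each constraint. Positivity bounds the sum of the squared contributions of a constraint by the width times its load.

\subsection{Related Work}

The update in our main algorithm is that of the second-order perceptron \citep{ccg}. Adding cuts with a prescribed small leverage and measuring progress by a determinant are ideas of \citet{vaidya}. Gaussian noise shaped by a covariance that is never released was used for mean estimation by \citet{bgsuz}. Efficient estimators of this kind filter points by leverage or residual \citep{bhs,dhk,issp}. In particular, \citet{dhk} use noisy tests and compare, on neighboring inputs, the distribution of the set of other points that are removed. Our privacy proof takes the same view. Its new parts are the halving rule and the telescoping bounds, which let it follow a long adaptive computation.

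Charging a record only for the outcomes that involve it goes back to \citet{gupta}, and is developed by \citet{kms}, \citet{cl} and \citet{ghazi}. Removing a record once its own budget is spent is the individual filter of \citet{kms} and \citet{fz}. Lemma \ref{lem:tool} is a statement of this type. Our width algorithm keeps the exponential-mechanism oracle of \citet{hsu} and \citet{ene26}, and caps the weights as in MadaBoost \citep{dw}. Our lower bound applies group privacy to repeated rows, as does that of \citet{chu}.

\section{Preliminaries}

\subsection{Notation}

We write $A_i$ for the $i$-th row of $A$, $\|y\|$ for the Euclidean norm, and $\|y\|_M^2=y^\top My$. Throughout, $n\ge2$, $\alpha\in(0,1)$, $\epsilon\in(0,1]$ and $\beta,\delta\in(0,\frac12]$. As in \citet{kaplan} and \citet{chu}, running time is measured in real arithmetic with exact sampling from standard distributions.

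\subsection{Positive Linear Programs}

A packing LP is $\max\{1^\top x:Ax\le1,\ x\ge0\}$ and a covering LP is $\min\{1^\top x:Ax\ge1,\ x\ge0\}$. A mixed LP asks for $x\ge0$ with $Px\le1$ and $Cx\ge1$. All matrices are nonnegative, with $d$ columns and $n$ rows in total. A packing row is \emph{violated} if its value exceeds $1+\alpha$, and a covering row is violated if its value is below $1-\alpha$. A point \emph{meets the objective} if $1^\top x\ge(1-\alpha)\opt$ for packing, or $1^\top x\le(1+\alpha)\opt$ for covering. For a mixed LP this condition is empty.

For pure LPs we set $V=\opt$. For mixed LPs, $V=1^\top x^*$ for some feasible $x^*$. The \emph{width} is $V$ times the largest entry.

\subsection{Differential Privacy}

An input is a list of $n$ rows, some of which may be blank, and neighbors differ in one position. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-DP if $\Pr[\mathcal A(D)\in O]\le e^\epsilon\Pr[\mathcal A(D')\in O]+\delta$ for all neighbors $D,D'$ and all events $O$. Our solvers ignore the order of the rows, so this also covers adding or removing a row when $n$ is a public upper bound on their number. Privacy will hold on all inputs, feasible or not.

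We use the following standard facts \citep{dr}.
\begin{itemize}
\item Privacy parameters add under composition. On inputs that differ in $j$ positions, an $(\epsilon,\delta)$-DP algorithm satisfies the definition with $(j\epsilon,je^{j\epsilon}\delta)$.
\item If the \emph{privacy loss} $\log\frac{d\PP}{d\PP'}$ exceeds $\epsilon$ with $\PP$-probability at most $\delta$, then $\PP(O)\le e^\epsilon\PP'(O)+\delta$ for all $O$.
\item The exponential mechanism picks $j\in[k]$ with probability proportional to $e^{-\epsilon_0Q(j)}$. It is $(2\epsilon_0,0)$-DP if $Q$ has sensitivity $1$. With probability $1-\beta$, it returns $j$ with $Q(j)\le\min Q+\log(k/\beta)/\epsilon_0$.
\end{itemize}
We also use amplification by sampling (see \citealp{bnsv}) in the following form.

\begin{lem}\label{lem:sample}
Let $T/n\le q\le\frac18$. Running a $(1,\delta)$-DP algorithm on $T$ independent uniform samples from $n$ rows is $(3q,6q\delta)$-DP.
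\end{lem}

\subsection{Tool: Charging the Privacy Loss to Realized Outcomes}

Let $\PP$ and $\PP'$ be the laws of two processes that generate a sequence $\omega_1,\omega_2,\dots$ of bounded length, with the same stopping rule. Given the prefix, suppose that $\omega_i$ has law $p_i$ in the first process and law $p_i'\propto e^{f_i}p_i$ in the second. The function $f_i$ may depend on the prefix.

\begin{lem}\label{lem:tool}
Let $\lambda\ge1$ and $B,\ell>0$. Call a sequence \emph{tame} if $\sup|f_i|\le\frac1{4\lambda}$ for all $i$ and $\sum_if_i(\omega_i)^2\le B$. The $\PP$-probability that the sequence is tame and has privacy loss above $3\lambda B+\ell/\lambda$ is at most $e^{-\ell}$. The same holds with $\PP$ and $\PP'$ exchanged.
\end{lem}

For a yes/no decision we may take $f_i(\text{no})=0$, and then only the answers ``yes'' contribute to the sum. Appendix \ref{app:tools} proves both lemmas.

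\section{Private Algorithm for Homogeneous LP}

In this section the rows are vectors $a_1,\dots,a_n\in\R^d$, and zero vectors are blank. We look for $x$ with $\ip{a_i}{x}>0$, and call a nonzero row violated if this fails. The system has \emph{margin} $\rho\in(0,1]$ if some unit vector $x^*$ satisfies $\ip{a_i}{x^*}\ge\rho\|a_i\|$ for all $i$.

\subsection{Algorithm}

For a sufficiently small absolute constant $c>0$, set
\[
\gamma=10^{-4},\qquad\ell=\log\frac{100n^3}{\delta},\qquad\kappa=\frac\ell\gamma,\qquad\tau=\frac{c}{\ell^3}\le\gamma.
\]
Constants hidden by $O(\cdot)$ in the privacy proof may depend on $\gamma$ but not on $c$. Each occurrence of $\zeta$ in Algorithm \ref{alg:fp} is a fresh logistic variable with $\Pr[\zeta\le y]=1/(1+e^{-\kappa y})$. The logarithm of its density is $\kappa$-Lipschitz.

\begin{algorithm}[ht]
\caption{$\fp(a_1,\dots,a_T)$}\label{alg:fp}
\begin{algorithmic}[1]
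\STATE Initialize $x=0$ and $H=I$. No index is live or retired.
\FOR{$t=1,\dots,T$}
\IF{$a_t\ne0$}
\STATE Let $N=\max\{\|a_t\|_{H^{-1}}/\sqrt\tau,\ 8|\ip{a_t}{x}|\}$ and $z=\ip{a_t}{x}/N$
\IF{$z+\zeta\le2\gamma$}
\STATE \textbf{Insertion}: let $v_t=e^{\zeta}a_t/N$
\STATE For each live $j$, let $r_j\gets\big(r_j^2+(v_j^\top H^{-1}v_t)^2\big)^{1/2}$
\STATE Let $x\gets(H+v_tv_t^\top)^{-1}(Hx+v_t)$, then $H\gets H+v_tv_t^\top$
\STATE Make $t$ live, with $r_t=\sqrt\tau$
\ENDIF
\ENDIF
\STATE \textbf{Tests}: retire each live $j$ for which $S_j+\zeta\ge\frac14$, where
\STATE \qquad$S_j=\max\big\{|\ip{v_j}{x}|,\ \frac\gamma\tau\|v_j\|_{H^{-1}}^2,\ \sqrt{\gamma/\tau}\,r_j\big\}$
\STATE \textbf{Fading}: for each $j$ retired so far, let $H\gets H-\frac12v_jv_j^\top$, then $v_j\gets v_j/\sqrt2$
\ENDFOR
\STATE \textbf{Output} $\hat x\sim\mathcal N(x,H^{-1})$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
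\caption{Private Algorithm for Homogeneous LP}\label{alg:hom}
\begin{algorithmic}[1]
\STATE Let $L=\lceil\log_2(2/\beta)\rceil$ and $m=\lfloor\epsilon n/(8L)\rfloor$
\FOR{$i=1,\dots,L$}
\STATE Draw $T$ uniformly from $\{0,\dots,m\}$
\STATE Run $\fp$ on $T$ independent uniformly random rows to get $\hat x_i$
\ENDFOR
\STATE \textbf{Output} $\hat x_i$ with probability proportional to $e^{-\epsilon Q(i)/4}$, where $Q(i)$ counts the rows it violates
\end{algorithmic}
\end{algorithm}

The score $S_j$ tracks three ways in which a stored row can be influential: its value at $x$, its \emph{leverage} $\|v_j\|^2_{H^{-1}}$, and its accumulated interaction $r_j$ with later rows. Fading changes $H$ and leaves $x$ fixed. The algorithm does not need to know $\rho$.

\begin{thm}\label{thm:hom}
Algorithm \ref{alg:hom} is $(\epsilon,\delta)$-DP and runs in time $\mathrm{poly}(n,d,\log\frac1\beta)$. If the system has margin $\rho$, then with probability at least $1-\beta$ the number of violated rows is
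\[
O\left(\frac d\epsilon\,\ell^3\log\frac\ell\rho\,\log\frac1\beta\right),\qquad\text{where }\ell=O\left(\log\frac n\delta\right).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:hom}}

The running time is clear from the description. At all times $H=I+\sum_jv_jv_j^\top$, where the sum is over the inserted indices. Hence
\begin{equation}\label{eq:frame}
\sum_j\ip{v_j}{y}^2\le\|y\|_H^2\quad\text{for all }y.
\end{equation}
A subscript $+$ marks a value just after a step. When $v$ is inserted, write $\sigma=\|v\|^2_{H^{-1}}$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
H_+^{-1}=H^{-1}-\frac{H^{-1}vv^\top H^{-1}}{1+\sigma},\qquad x_+-x=\frac{1-\ip vx}{1+\sigma}H^{-1}v.
\end{equation}

Each noise variable belongs to the index that it tests or scales. Call it \emph{small} if $|\zeta|\le\gamma$. A run with $T\le n$ rounds uses at most $2n^2$ noise variables, so all are small except with probability $4n^2e^{-\ell}$.

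\begin{lem}\label{lem:inv}
Suppose that the noise variables of an inserted index $j$ are small. Then:
\begin{enumerate}
\item Just before its insertion, $\|v_j\|^2_{H^{-1}}\le2\tau$ and $|\ip{v_j}{x}|\le\frac17$.
\item $S_j\le\frac13$ whenever $j$ survives a test, and $S_j\ge\frac15$ when it retires.
\item Its leverage never exceeds $\tau/\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements follow from the definitions of $N$ and of the test. For the third, insertions only decrease leverages, and fading satisfies $H_+\succeq H/2$. If $j$ is live during a fading step, it has just survived a test, so its leverage is at most $\tau/(3\gamma)$ and at most doubles. If $j$ is retired, then $v_jv_j^\top$ is halved too, and its leverage does not increase.
\end{proof}

\paragraph{Privacy guarantee.}
Consider two sequences of length $T\le n$ that agree except at position $o$, where the first is blank and the second is not. Primes mark the second run. Fix small values for all noise variables of index $o$, and call the other indices \emph{common}.

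The \emph{transcript} lists, in order, all decisions about common indices: whether each is inserted, its log-scale $\zeta-\log N$ if so, and the outcome of each of its tests. A transcript determines the states of both runs, and the common vectors $v_j$ are identical in the two. Call a transcript \emph{regular} if at least one of the runs can produce it with all noise variables small.

Fix a regular transcript. The runs coincide until $o$ is inserted, so we assume that it is inserted and consider only later times. Let $b$ be the current value of $v_o$, and define
\[
h=H^{-1}b,\qquad\mu=\ip bh=\|h\|_H^2,\qquad\Delta=x'-x.
\]
We have $H'=H+bb^\top$. The leverage of $o$ is $\mu/(1+\mu)$, so Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:close}
\mu=O(\tau),\qquad H\preceq H'\preceq2H,\qquad H'^{-1}=H^{-1}-\frac{hh^\top}{1+\mu}.
\end{equation}
Apply Lemma \ref{lem:inv} in a run that produces the transcript with small noise. Together with \eqref{eq:close}, it shows that from just before the insertion of any common $j$ onward,
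\begin{equation}\label{eq:lev}
\|v_j\|^2_{H^{-1}}=O(\tau)\qquad\text{and hence}\qquad|\ip{v_j}{h}|=O(\tau).
\end{equation}

An \emph{event} is the insertion or retirement of a common index. In a sum over events, $v$ is the vector of that index and all other quantities are evaluated when the decision is made. The \emph{live period} lasts from the insertion of $o$ through the tests of the round in which $o$ retires, or to the end if it never does. The \emph{fading period} is the rest of the run.

\begin{lem}\label{lem:h}
We have $\sum_{\mathrm{events}}\ip vh^2=O(\tau)$. Moreover, the increases of $\mu$ during the live period sum to $O(\tau)$.
\end{lem}

\begin{proof}
We use the inequality
\begin{equation}\label{eq:var}
\|b\|^2_{M^{-1}}\ge2\ip by-\|y\|_M^2\qquad(M\succ0,\ y\in\R^d).
\end{equation}

\textbf{Live period.} Inserting $v$ adds $\ip vh^2/(1+\mu)^2$ to $r_o'^2$. This counter is at most $\tau/\gamma$ after every test that $o$ survives, and one more insertion adds $O(\tau^2)$. Thus $\ip vh^2$ sums to $O(\tau)$ over the insertions.

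By \eqref{eq:sm}, an insertion decreases $\mu$ by at most $\ip vh^2$. A fading step replaces $H$ by $H-F$, where $F=\frac12\sum_{j\text{ retired}}v_jv_j^\top$. By \eqref{eq:var} with $y=h$, it increases $\mu$ by at least $\|h\|_F^2$. The decreases sum to $O(\tau)$ and $\mu$ stays $O(\tau)$, so the increases also sum to $O(\tau)$. Each retirement contributes $\frac12\ip vh^2$ to $\|h\|_F^2$ in its round. This accounts for all retirements except those in the round in which $o$ retires. These contribute at most $\mu$, by \eqref{eq:frame}.

\textbf{Fading period.} Use subscripts $1$ and $2$ for the states at the tests of two consecutive rounds, where $o$ retires in the first of them or earlier. Then $b_2=b_1/\sqrt2$. Let $G=\sum v_jv_j^\top$, summed over the indices tested in the second round. Those vectors have not faded, so $H_2\succeq\frac12H_1+\frac12G$. By \eqref{eq:var},
\[
\mu_1=\|b_2\|^2_{(H_1/2)^{-1}}\ge2\ip{b_2}{h_2}-\tfrac12\|h_2\|^2_{H_1}\ge\mu_2+\tfrac12\|h_2\|_G^2.
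\]
So the terms $\|h_2\|_G^2$ sum to $O(\tau)$ over all rounds. Every vector that retires in the second round appears in $G$. So does a vector $v$ inserted in that round, and for it $\ip vh=(1+\sigma)\ip v{h_2}$ by \eqref{eq:sm}. This covers all events.
\end{proof}

\begin{lem}\label{lem:delta}
At all times $\|\Delta\|_H^2=O(\tau)$. Moreover, $\sum_{\mathrm{events}}\ip v\Delta^2=O(\tau)$.
\end{lem}

\begin{proof}
We prove the bounds up to the first common insertion, if there is one, at which
\begin{equation}\label{eq:boot}
|\ip vx|\le1\quad\text{and}\quad|\ip v{x'}|\le1
\end{equation}
fails. This suffices. Just before such an insertion we would have $|\ip v\Delta|=O(\tau)$ by \eqref{eq:lev}, while one of the two values in \eqref{eq:boot} is at most $\frac17$ by regularity. So \eqref{eq:boot} never fails.

\textbf{Live period.} Let $u=\ip b{x'}$. Just after $o$ is inserted, $|u|\le\frac17+O(\tau)$. After each test that $o$ survives, $|u|\le\frac13$, and the next insertion changes $u$ by $O(\tau)$, by \eqref{eq:sm}, \eqref{eq:lev} and \eqref{eq:boot}. Hence $|u|\le1$ throughout the period. Define
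\[
g=H'x'-Hx=H\Delta+ub,\qquad\mathcal E=\|g\|^2_{H^{-1}}=\|\Delta+uh\|_H^2=\|\Delta\|_H^2+2u\ip b\Delta+u^2\mu.
\]
Initially $g=b$, so $\mathcal E=\mu=O(\tau)$.

An insertion adds $v$ to both $Hx$ and $H'x'$, so it leaves $g$ unchanged. By \eqref{eq:sm}, it decreases $\mathcal E$ by $\ip v{\Delta+uh}^2/(1+\sigma)$. A fading step leaves $\Delta$, $u$ and $b$ unchanged, so it changes $\mathcal E$ by $-\|\Delta\|_F^2+u^2(\mu_+-\mu)$. By Lemma \ref{lem:h}, at every time in the period,
\[
\mathcal E+\frac12\sum_{\text{insertions so far}}\ip v{\Delta+uh}^2+\sum_{\text{fading steps so far}}\|\Delta\|_F^2=O(\tau).
\]
The first term gives $\|\Delta\|_H\le\sqrt{\mathcal E}+\sqrt\mu=O(\sqrt\tau)$. The second handles the insertions, by Lemma \ref{lem:h} and $\ip v\Delta^2\le2\ip v{\Delta+uh}^2+2\ip vh^2$. The third handles the retirements, except those in the round in which $o$ retires. These contribute at most $\|\Delta\|_H^2$, by \eqref{eq:frame}.

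\textbf{Fading period.} Now use $\mathcal F=\|\Delta\|^2_{H'}$, which is $O(\tau)$ when the period starts. A fading step decreases it by
\begin{equation}\label{eq:fade}
\tfrac12\ip b\Delta^2+\tfrac12\sum_{j\ne o\text{ retired}}\ip{v_j}\Delta^2.
\end{equation}
For an insertion, let $\xi=\ip b{x_+-x}$. Then $|\xi|\le2|\ip vh|$, by \eqref{eq:sm} and \eqref{eq:boot}. Subtracting $H_+'x_+=H'x+v+\xi b$ from $H_+'x_+'=H'x'+v$ gives
\begin{equation}\label{eq:rec}
H_+'\Delta_+=H'\Delta-\xi b.
\end{equation}
Take the inner product with $\Delta_+$, and use $2\Delta_+^\top H'\Delta\le\|\Delta_+\|_{H'}^2+\mathcal F=\mathcal F_+-\ip v{\Delta_+}^2+\mathcal F$. We obtain
\[
\mathcal F_++\ip v{\Delta_+}^2\le\mathcal F-2\xi\ip b{\Delta_+}\le\mathcal F+\tfrac12\ip b{\Delta_+}^2+2\xi^2.
\]
The first term of \eqref{eq:fade} in the same round cancels $\frac12\ip b{\Delta_+}^2$, and $\sum\xi^2=O(\tau)$ by Lemma \ref{lem:h}. Summing over rounds shows that three quantities are $O(\tau)$: the value of $\mathcal F$ after each round, the sum of $\ip v\Delta^2$ over retirements, and the sum of $\ip v{\Delta_+}^2$ over insertions. Fading at most halves $\mathcal F$, so $\mathcal F=O(\tau)$ within rounds too. Finally, multiplying \eqref{eq:rec} by $v^\top H'^{-1}$ gives $|\ip v\Delta|\le2|\ip v{\Delta_+}|+|\xi|$, which handles the insertions.
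\end{proof}

\begin{lem}\label{lem:tame}
The transcripts of the two runs have the form required in Lemma \ref{lem:tool}. Every regular transcript satisfies $\sup|f_i|=O(\ell\tau)$ for all $i$, and $\sum_if_i(\omega_i)^2=O(\ell^2\tau)$.
\end{lem}

\begin{proof}
Since the noise is logistic, we can take
\[
f(\text{insert})=\kappa(z-z'),\qquad f(\text{retire }j)=\kappa(S_j'-S_j),
\]
with $f=0$ on the opposite outcomes. For a log-scale, let $f$ be the logarithm of the density ratio, so $\sup|f|\le\kappa|\log(N'/N)|$. Define $D(y)=|\ip yh|+|\ip y\Delta|$. By Lemmas \ref{lem:h} and \ref{lem:delta},
\begin{equation}\label{eq:D}
D(y)=O(\sqrt\tau)\,\|y\|_{H^{-1}},\qquad\sum_{\mathrm{events}}D(v)^2=O(\tau).
\end{equation}

\textbf{Insertions.} Let $y=a_t/N$. Then $\|y\|_{H^{-1}}\le\sqrt\tau$, so $D(y)=O(\tau)$. By \eqref{eq:close},
\[
0\le\|y\|_{H^{-1}}-\|y\|_{H'^{-1}}\le\frac{\ip yh^2}{\|y\|_{H^{-1}}}\le\sqrt\mu\,|\ip yh|.
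\]
The definition of $N$ now gives $|N'/N-1|\le\sqrt{\mu/\tau}\,|\ip yh|+8|\ip y\Delta|=O(D(y))$. Also $z'=(z+\ip y\Delta)N/N'$ and $|z|\le\frac18$. So $\sup|f|=O(\kappa D(y))=O(\ell\tau)$ for both the decision and the log-scale. If the row is inserted, regularity gives $v=e^\zeta y$ or $v=e^\zeta(N/N')y$ with $\zeta$ small. Hence $D(y)\le2D(v)$, and \eqref{eq:D} bounds the sum of squares.

\textbf{Retirements.} The counter $r_j$ is the norm of a vector whose entries are $\sqrt\tau$ and one number for each insertion made while $j$ is live. Let $h_t$ be the value of $h$ when $t$ is inserted. By \eqref{eq:close}, the entries for a common $t>o$ differ between the runs by at most $|\ip{v_j}{h_t}\ip{v_t}{h_t}|$. Let $q_j^2$ be the sum of the squares of these bounds over the whole time that $j$ is live.

If $j$ is live when $o$ is inserted, the second run has one extra entry $p_j=\ip{v_j}{h_o}$. Otherwise let $p_j=0$. Appending $p_j$ to a vector of norm at least $\sqrt\tau$ increases the norm by at most $p_j^2/\sqrt\tau$. So at every test of $j$,
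\[
|r_j'-r_j|/\sqrt\tau\le E_j:=q_j/\sqrt\tau+p_j^2/\tau.
\]
By \eqref{eq:lev} and Lemma \ref{lem:h}, $q_j^2=O(\tau^3)$ and $|p_j|=O(\tau)$. By \eqref{eq:frame} and Lemma \ref{lem:h}, $\sum_jq_j^2=O(\tau^2)$ and $\sum_jp_j^2=O(\tau)$. Therefore $E_j=O(\tau)$ and $\sum_jE_j^2=O(\tau)$. Using \eqref{eq:close} and \eqref{eq:lev} again,
\[
|S_j'-S_j|\le|\ip{v_j}\Delta|+\frac\gamma\tau\ip{v_j}h^2+E_j=O(D(v_j)+E_j)=O(\tau).
\]
Each index retires at most once, so \eqref{eq:D} and the bound on $\sum_jE_j^2$ finish the proof.
\end{proof}

\begin{lem}
$\fp$ is $(1,\delta)$-DP on sequences of length at most $n$, and Algorithm \ref{alg:hom} is $(\epsilon,\delta)$-DP.
\end{lem}

\begin{proof}
Sample the transcript from either run. It is regular except with probability $4n^2e^{-\ell}$. By Lemma \ref{lem:tame}, for small $c$ every regular transcript is tame with $\lambda=10\ell$ and $B=O(c/\ell)$. By Lemma \ref{lem:tool}, its privacy loss is at most $O(c)+\frac1{10}$, except with further probability $e^{-\ell}$.

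Given a regular transcript, let $w=\hat x-x$. The logarithm of the ratio of the two output densities is
\[
-\tfrac12\log(1+\mu)+\tfrac12\ip bw^2-\ip{H'\Delta}w+\tfrac12\|\Delta\|^2_{H'}.
\]
In either run, $\ip bw$ and $\ip{H'\Delta}w$ are Gaussian with mean and variance $O(\tau)$, by \eqref{eq:close} and Lemma \ref{lem:delta}. So the displayed quantity is $O(\sqrt{\tau\ell})=O(\sqrt c)$ in absolute value, except with probability $4e^{-\ell}$.

For small $c$, the total loss is thus at most $\frac12$ in each direction, except with probability $(4n^2+5)e^{-\ell}$. This holds for every choice of small noise for index $o$, and the first run does not depend on that noise. Averaging over it shows that the two outputs satisfy the privacy inequality in both directions, with parameters $\frac12$ and $(8n^2+5)e^{-\ell}\le\delta/3$. Any two neighbors can be compared through the sequence that is blank where they differ. This gives $(1,\delta)$-DP.

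By Lemma \ref{lem:sample} with $q=\epsilon/(8L)$, the $L$ candidates together are $(3\epsilon/8,\delta)$-DP. The final selection costs $\epsilon/2$.
\end{proof}

\paragraph{Utility Analysis.}
We first bound the number of insertions on an arbitrary sequence.

\begin{lem}\label{lem:mistakes}
If the sequence has margin $\rho$ and all noise variables are small, then the number $k$ of insertions is at most $K=O\big(\frac d\tau\log\frac1{\tau\rho}\big)$.
\end{lem}

\begin{proof}
For an insertion write $u=\ip vx$. Since $z\le3\gamma$, we have $u\le3.5\gamma$. Call the insertion \emph{full} if $N=\|a_t\|_{H^{-1}}/\sqrt\tau$, in which case $\sigma\ge\tau/2$. If it is not full, then $z=-\frac18$ and $u\le-\frac19$.

\textbf{Most insertions are full and stay live.} Let $k_0$ count the insertions that are not full. For $i=1,2,3$, let $k_i$ count the indices for which the $i$-th term of $S_j$ is at least $\frac15$ at retirement. By Lemma \ref{lem:inv}, every retired index is counted.

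By \eqref{eq:sm}, an insertion changes $\|x\|_H^2$ by $(2u+\sigma-u^2)/(1+\sigma)$. This is at most $9\gamma$, and at most $-\frac15$ if the insertion is not full. A fading step decreases $\|x\|_H^2$ by $\frac12\sum_{j\text{ retired}}\ip{v_j}x^2$. Hence
\[
\|x\|_H^2+k_0/5+k_1/50\le9\gamma k.
\]
An insertion increases $\log\det H$ by at most $2\tau$. By concavity, a fading step decreases it by at least $\frac12\sum_{j\text{ retired}}\|v_j\|^2_{H^{-1}}$. Since $H\succeq I$, we get $k_2\le20\gamma k$. By \eqref{eq:frame}, an insertion increases $\sum_jr_j^2$ by at most $3\tau$, so $k_3\le75\gamma k$. In total $k_0+k_1+k_2+k_3\le590\gamma k\le k/2$.

Let $J$ be the set of full insertions that are live at the end, so $|J|\ge k/2$. For $t\in J$, the matrix $I+\sum_{j\in J,\,j<t}v_jv_j^\top$ is dominated by the value of $H$ just before $t$ is inserted. Adding the vectors of $J$ in order therefore gives
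\begin{equation}\label{eq:det}
\det\Big(I+\sum_{j\in J}v_jv_j^\top\Big)\ge(1+\tau/2)^{k/2}.
\end{equation}

\textbf{The inserted vectors are short.} Let $\bar v_j$ be the value of $v_j$ at its insertion. We claim that $x=\sum_j\theta_j\bar v_j$ with all $\theta_j\ge\frac12$. When $t$ is inserted, the step $w=x_+-x$ satisfies $H_+w=(1-u)v_t$. Expanding $H_+$ gives
\[
w=(1-\ip{v_t}{x_+})\,v_t-\sum_{j<t}\ip{v_j}w\,v_j.
\]
We use this identity to define $\theta_t$ and to update the earlier coefficients. By \eqref{eq:frame}, $|\ip{v_j}w|\le\|w\|_{H_+}\le|1-u|\sqrt\sigma\le2\sqrt\tau$ for all inserted $j\le t$.

While $j$ is live, $\theta_j=1-\ip{v_j}x\ge\frac23-2\sqrt\tau$ by Lemma \ref{lem:inv}. In the $i$-th round after its retirement, $v_j=2^{-i/2}\bar v_j$, so $\theta_j$ changes by at most $2^{-i/2}\cdot2\sqrt\tau$. These changes sum to at most $5\sqrt\tau$. Thus $\theta_j\ge\frac23-7\sqrt\tau\ge\frac12$, as claimed. Taking the inner product with $x^*$,
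\[
\frac\rho2\sum_j\|\bar v_j\|\le\ip x{x^*}\le\|x\|_H\le\sqrt k.
\]

The matrix in \eqref{eq:det} therefore has trace at most $d+4k/\rho^2$. By the AM--GM inequality,
\[
\frac kd\le\frac8\tau\log\Big(1+\frac4{\rho^2}\cdot\frac kd\Big),
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:hom}]
Consider a run on $m+1\le n$ random rows. Let $\phi_t$ be the fraction of the $n$ input rows that are nonzero and would have $z\le\gamma$ in the state after $t$ rounds. The next sample is such a row with probability $\phi_t$, and it is then inserted if the noise is small. By Lemma \ref{lem:mistakes},
\[
\E\sum_{t=0}^m\phi_t\le K+n\cdot4n^2e^{-\ell}\le K+1.
\]
A row $a$ with $z>\gamma$ has $\ip ax>\gamma\|a\|_{H^{-1}}/\sqrt\tau$. The Gaussian output violates it with probability at most $e^{-\gamma^2/(2\tau)}\le1/n$. Since $T$ is uniform,
\[
\E\,Q(i)\le\frac{n(K+1)}{m+1}+1=O(KL/\epsilon).
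\]
By Markov's inequality and independence, some candidate has $Q(i)=O(KL/\epsilon)$, except with probability $2^{-L}\le\beta/2$. The selection adds at most $4\log(2L/\beta)/\epsilon$, except with probability $\beta/2$. Finally, $K=O(d\ell^3\log(\ell/\rho))$.
\end{proof}

\section{Private Algorithms for Packing, Covering and Mixed LP}

We treat the three families together. Substitute $x=Vp$, and let $a_i$ be $V$ times the $i$-th row. Let $\pi_i=1$ for a packing row and $\pi_i=-1$ for a covering row. Then some probability vector $p^*$ satisfies
\begin{equation}\label{eq:simplex}
\pi_i(\ip{a_i}{p^*}-1)\le0\quad\text{for every nonblank row }i.
\end{equation}

\subsection{Algorithm with data-dependent guarantee}

Let $W\ge1$ be a public upper bound on the width. Algorithm \ref{alg:mwu} caps each weight separately and never normalizes. As a result, the weight $w_i$ and the load $y_i$ depend only on row $i$ and on the coordinates chosen so far. A row stops taking part once its load exceeds $2T$, which bounds its privacy loss.

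\begin{algorithm}[ht]
\caption{Private Algorithm for Positive LP of Width $W$}\label{alg:mwu}
\begin{algorithmic}[1]
\STATE Let $\ell=\log\frac{2n}\delta$, $\eta=\frac\alpha{8W}$, $T=\lceil32W\ell/\alpha^2\rceil$, $\epsilon_0=\frac{\alpha\epsilon}{70W\ell}$
\STATE Clip all $a_{ij}$ at $W$. Make each nonblank row active, with $w_i=1/n$ and $y_i=0$.
\FOR{$t=1,\dots,T$}
\STATE Let $Q_t(j)=\sum_{i\text{ active}}\min\{w_i,1\}\,\pi_i(a_{ij}-1)$
\STATE Draw $j_t\in[d]$ with probability proportional to $e^{-\epsilon_0Q_t(j_t)}$
\STATE For each active $i$, let $w_i\gets w_i\big(1+\eta\pi_i(a_{ij_t}-1)\big)$ and $y_i\gets y_i+a_{ij_t}$
\STATE Deactivate every $i$ with $y_i>2T$
\ENDFOR
\STATE \textbf{Output} $x$ with $x_j=\frac VT\,|\{t:j_t=j\}|$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:width}
Algorithm \ref{alg:mwu} is $(\epsilon,\delta)$-DP, runs in time $O(ndT)$, and outputs $x\ge0$ with $1^\top x=V$. On a packing, covering or feasible mixed LP of width at most $W$, with probability at least $1-\beta$, the number of violated rows is
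\[
O\left(\frac W{\alpha^2\epsilon}\log\frac n\delta\log\frac d\beta\right).
\]
\end{thm}

The proof is in Appendix \ref{app:mwu}. Theorems \ref{thm:pure} and \ref{thm:mixed} need this algorithm only when $W/\alpha^2\le d$, and then its running time is polynomial.

\subsection{Algorithm with data-independent guarantee}

We now reduce to Theorem \ref{thm:hom}. For $\Gamma\ge1$, write
\[
\Lambda=\log\frac{nd}\delta,\qquad s(\Gamma)=\frac d\epsilon\,\Lambda^3\log\frac{d\Lambda\Gamma}\alpha\,\log\frac1\beta.
\]

\begin{thm}\label{thm:dim}
There are polynomial-time $(\epsilon,\delta)$-DP algorithms that output $x\ge0$ and have the following guarantees with probability at least $1-\beta$.
\begin{enumerate}
\item For a packing or covering LP, $x$ meets the objective and violates $O(s(1))$ rows.
\item For a mixed LP that has a feasible point with $1^\top x^*\le V$, the output violates $O(s(1+P_{\max}V))$ rows.
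\item Let $U,R\ge1$. For an LP $Ax\le b$, $x\ge0$ with $\|(A_i,b_i)\|\le U$ and a feasible point of norm at most $R$, we have $A_ix\le b_i+\alpha$ for all but $O(s(UR))$ rows.
\end{enumerate}
\end{thm}

\citet{ene26} assume that the maximum of each column of $P$ lies in a known range $[m_0,M_0]$. In that case part 2 applies with $V=d/m_0$ and gives $O(s(dM_0/m_0))$.

\begin{proof}
\textbf{Homogenization.} Consider $n$ private and at most $d+1$ public inequalities $\ip{g_i}x<b_i$. Suppose that for some point $\tilde x$ and some $\nu\in(0,1]$, all of them satisfy
\[
b_i-\ip{g_i}{\tilde x}\ge\nu\|(g_i,b_i)\|>0.
\]
Form the rows $(-g_i,b_i)\in\R^{d+1}$ and one more public row $(0,1)$. The vector $(\tilde x,1)$ shows that these have margin $\nu/(1+\|\tilde x\|)$. As in \citet{chu}, we enforce public rows by repeating them. Include $n+1$ copies of each, and run Algorithm \ref{alg:hom} on the resulting $O(nd)$ rows.

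If its output $(y,y_0)$ satisfies all public rows, return $y/y_0$, which violates the same private rows. Otherwise return a fixed point that satisfies the public inequalities. In that case $(y,y_0)$ violated more than $n$ rows. So in both cases the public inequalities hold, and the number of violations is at most that of Algorithm \ref{alg:hom}. Each private row is transformed separately, so privacy is preserved. It remains to find $\tilde x$ and $\nu$.

\textbf{General LPs.} Use the private inequalities $A_ix<b_i+\alpha$ and the public inequalities $x_j>0$. Add $\alpha/(2U\sqrt d)$ to each coordinate of the feasible point. The result $\tilde x$ has slack at least $\alpha/2$ in each private inequality, and $\|\tilde x\|\le R+1$. We can take $\nu=\alpha/(4U\sqrt d)$.

\textbf{Mixed LPs.} In the variables $p=x/V$, use $\ip{a_i}p<1+\alpha$ for packing rows, $\ip{a_i}p>1-\alpha$ for covering rows, and the public inequalities $p_j>0$. Let $\Gamma\ge1$ bound the entries of the packing rows $a_i$, and add $\alpha/(2d\Gamma)$ to each coordinate of $x^*/V$. The resulting point has norm at most $2$. Its slack is at least $\alpha/2$ in a packing row, and at least $\frac\alpha{2d\Gamma}(1+\|a_i\|_1)$ in a covering row. We can take $\nu=\alpha/(6d\Gamma)$. One extra packing or covering row may be added as a public inequality.

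\textbf{Covering LPs.} Apply the mixed case with the public packing row $1^\top p\le1$ and $\Gamma=1$.

\textbf{Packing LPs.} We use the clipping step of \citet{ene26}. Clip all $a_{ij}$ at $\Gamma=4d/\alpha$, which preserves feasibility. Apply the mixed case with accuracy $\alpha/2$ and the public covering row $1^\top p\ge1$. Then set to zero all coordinates with $p_j\le\alpha/(2d)$, which leaves $1^\top p\ge1-\alpha$. If a clipped row was not violated, each of its clipped coordinates had $p_j\le2/\Gamma=\alpha/(2d)$ and is now zero. So the original row is not violated either.
\end{proof}

\section{Lower Bound}

We show that the minimum of our two bounds is necessary. The instances hide independent signs along the rows of a Hadamard matrix, which places $\Theta(1/\alpha^2)$ signs in each unit of width.

\begin{thm}\label{thm:lower}
Let $d\ge2$, $W\ge3$, $\alpha\le\frac1{150}$ and $\delta\le\frac\epsilon{100}$. Consider any $(\epsilon,\delta)$-DP algorithm for packing, for covering, or for mixed LPs, which may be given $V$. There is a feasible instance with at most $d$ variables, width at most $W$ and $O(d^2/\epsilon)$ rows on which the following holds. With probability at least $\frac1{40}$, the output fails to meet the objective or violates $\Omega(\min\{d,W/\alpha^2\}/\epsilon)$ rows.
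\end{thm}

\begin{proof}
Let $\theta=50\alpha\le\frac13$, and let $k$ be the largest power of two that is at most $\min\{d/2,\theta^{-2}\}$. Set
\[
B=\left\lfloor\min\left\{\frac W3,\frac d{2k}\right\}\right\rfloor,\qquad r=\left\lceil\frac1\epsilon\right\rceil,\qquad K=rkB=\Omega\left(\frac1\epsilon\min\left\{d,\frac W{\alpha^2}\right\}\right).
\]
Let $G$ be a $k\times k$ Hadamard matrix, and let $h_1,\dots,h_k$ be the rows of $[G,-G]$. The variables form $B$ blocks $x^b\in\R^{2k}_{\ge0}$, with masses $\mu_b=1^\top x^b$. Draw independent uniform signs $\xi_{bi}$ for $b\in[B]$ and $i\in[k]$.
\begin{itemize}
\item The covering instance has $K$ copies of each row $\mu_b\ge1$, and $r$ copies of each row $\mu_b+\xi_{bi}\ip{h_i}{x^b}\ge1+\theta$.
\item The packing instance has $K$ copies of each row $\mu_b\le1$, and $r$ copies of each row $\mu_b-\xi_{bi}\ip{h_i}{x^b}\le1-\theta$.
\item The mixed instance is the covering instance together with $K$ copies of $1^\top x\le B$.
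\end{itemize}
After the right-hand sides are normalized, all entries lie in $[0,3]$.

The vector $y=\theta G^\top\xi_b/k$ satisfies $Gy=\theta\xi_b$ and $\|y\|_1\le\theta\sqrt k\le1$. Form $x^b$ from the positive and negative parts of $y$, and add $(1-\|y\|_1)/(2k)$ to every coordinate. This gives a feasible point with all $\mu_b=1$. Hence $V=B$ for every choice of signs, and the width is at most $3B\le W$.

Call $(b,i)$ \emph{wrong} if the output has $\xi_{bi}\ip{h_i}{x^b}\le0$. Fix the other signs, and let $p_\pm$ be the probability of this when $\xi_{bi}=\pm1$. Flipping the sign changes $r\le2/\epsilon$ rows, so group privacy gives $1-p_\mp\le e^2p_\pm+0.15$. Adding the two inequalities gives $(p_++p_-)/2\ge\frac1{10}$. So for some choice of signs, the expected fraction of wrong pairs is at least $\frac1{10}$. On that instance, the fraction is at least $\frac3{40}$ with probability at least $\frac1{40}$.

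Suppose that this happens, that the output meets the objective, and that it violates fewer than $K$ rows. In the covering and mixed cases, every $\mu_b$ is at least $1-\alpha$ and their average is at most $1+\alpha$. So at most $B/20$ blocks have $\mu_b>1+39\alpha$. In every other block, a wrong pair violates its $r$ rows, because $1+39\alpha<(1-\alpha)(1+\theta)$. The packing case is symmetric: at most $B/20$ blocks have $\mu_b<1-39\alpha$, and $1-39\alpha>(1+\alpha)(1-\theta)$. In all cases at least $(\frac3{40}-\frac1{20})K=K/40$ rows are violated.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Brown et~al.(2021)]{bgsuz} G.~Brown, M.~Gaboardi, A.~Smith, J.~Ullman and L.~Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. arXiv:2106.13329, 2021.
\bibitem[Brown et~al.(2023)]{bhs} G.~Brown, S.~Hopkins and A.~Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT, 2023.
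\bibitem[Brown et~al.(2024)]{issp} G.~Brown, J.~Hayase, S.~Hopkins, W.~Kong, X.~Liu, S.~Oh, J.~C. Perdomo and A.~Smith. Insufficient statistics perturbation: stable estimators for private least squares. arXiv:2404.15409, 2024.
\bibitem[Bun et~al.(2015)]{bnsv} M.~Bun, K.~Nissim, U.~Stemmer and S.~Vadhan. Differentially private release and learning of threshold functions. FOCS, 2015.
\bibitem[Cesa-Bianchi et~al.(2005)]{ccg} N.~Cesa-Bianchi, A.~Conconi and C.~Gentile. A second-order perceptron algorithm. SIAM Journal on Computing, 2005.
\bibitem[Chu and Zhang(2026)]{chu} D.~Chu and R.~Zhang. Row-private symmetric cone programming: scale-efficient algorithm and lower bound. arXiv:2611.40177, 2026.
\bibitem[Cohen and Lyu(2023)]{cl} E.~Cohen and X.~Lyu. The target-charging technique for privacy analysis across interactive computations. NeurIPS, 2023.
\bibitem[Domingo and Watanabe(2000)]{dw} C.~Domingo and O.~Watanabe. MadaBoost: a modification of AdaBoost. COLT, 2000.
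\bibitem[Duchi et~al.(2023)]{dhk} J.~Duchi, S.~Haque and R.~Kuditipudi. A fast algorithm for adaptive private mean estimation. arXiv:2301.07078, 2023.
\bibitem[Dwork and Roth(2014)]{dr} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. Foundations and Trends in Theoretical Computer Science, 2014.
\bibitem[Ene et~al.(2025)]{ene25} A.~Ene, H.~L. Nguyen, T.~D. Nguyen and A.~Vladu. Solving linear programs with differential privacy. arXiv:2507.10946, 2025.
\bibitem[Ene et~al.(2026)]{ene26} A.~Ene, H.~L. Nguyen, T.~D. Nguyen and A.~Vladu. Solving positive linear programs with differential privacy. arXiv:2604.26838, 2026.
\bibitem[Feldman and Zrnic(2020)]{fz} V.~Feldman and T.~Zrnic. Individual privacy accounting via a R\'enyi filter. arXiv:2008.11193, 2020.
\bibitem[Ghazi et~al.(2024)]{ghazi} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi and A.~Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. arXiv:2405.18534, 2024.
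\bibitem[Gupta et~al.(2010)]{gupta} A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth and K.~Talwar. Differentially private combinatorial optimization. SODA, 2010.
\bibitem[Hsu et~al.(2014)]{hsu} J.~Hsu, A.~Roth, T.~Roughgarden and J.~Ullman. Privately solving linear programs. ICALP, 2014.
\bibitem[Kaplan et~al.(2020)]{kms} H.~Kaplan, Y.~Mansour and U.~Stemmer. The sparse vector technique, revisited. arXiv:2010.00917, 2020.
\bibitem[Kaplan et~al.(2025)]{kaplan} H.~Kaplan, Y.~Mansour, S.~Moran, U.~Stemmer and N.~Tur. On differentially private linear algebra. STOC, 2025.
\bibitem[Vaidya(1996)]{vaidya} P.~M. Vaidya. A new algorithm for minimizing convex functions over convex sets. Mathematical Programming, 1996.
\end{thebibliography}

\appendix

\section{Tools: Sampling and Privacy Accounting}\label{app:tools}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Fix two neighbors and an event. Let $J\sim\mathrm{Bin}(T,1/n)$ count the samples of the position where they differ. For either input, let $p_j$ be the probability of the event given $J=j$. The value $p_0$ is the same for both inputs. Resampling those $j$ draws from the other positions produces the law given $J=0$. So group privacy gives
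\[
e^{-j}p_0-j\delta\le p_j\le e^j(p_0+j\delta).
\]
We have $\E J\le q$, $\E e^{-J}\ge e^{-q}$, $\E e^J\le e^{2q}$ and $\E[Je^J]\le eq\cdot e^{2q}\le4q$. For both inputs, the probability of the event therefore lies between $e^{-q}p_0-q\delta$ and $e^{2q}p_0+4q\delta$. The lemma follows, since $e^{3q}+4\le6$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tool}]
For $|y|\le\frac14$ we have $e^y\le1+y+y^2$ and $e^{-y-3y^2}\le1-y-y^2$. The second inequality follows from $\log(1-u)\ge-u-u^2$ with $u=y+y^2$.

Fix a prefix for which $\sup|f_i|\le\frac1{4\lambda}$, and drop the index $i$. Since $p/p'=e^{-f}\,\E_pe^f$,
\[
\E_p\Big[(p/p')^\lambda e^{-3\lambda^2f^2}\Big]=(\E_pe^f)^\lambda\,\E_pe^{-\lambda f-3\lambda^2f^2}\le e^{\lambda\E_p(f+f^2)}\,e^{-\E_p(\lambda f+\lambda^2f^2)}\le1.
\]
Let $M$ be the product of the terms $(p_i/p_i')^\lambda e^{-3\lambda^2f_i^2}$, evaluated at $\omega_i$, over the steps whose prefix satisfies this condition. Then $\E_{\PP}M\le1$. A tame sequence with privacy loss above $3\lambda B+\ell/\lambda$ has $M>e^\ell$, so Markov's inequality gives the claim. Exchanging the two processes only replaces $f_i$ by $-f_i$.
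\end{proof}

\section{Analysis of Algorithm \ref{alg:mwu}}\label{app:mwu}

Every row ends with load $y_i\le2T+W\le3T$. Since its entries lie in $[0,W]$,
\begin{equation}\label{eq:squares}
\sum_{t:\ i\text{ active}}a_{ij_t}^2\le Wy_i\le3WT.
\end{equation}

\paragraph{Privacy guarantee.}
Consider two neighbors and fix $j_1,\dots,j_{t-1}$. Every shared row has the same weight and status in both runs. Terms of $Q_t(j)$ that do not depend on $j$ have no effect on the law of $j_t$. So the two laws differ by a tilt $f_t$ with $|f_t(j)|\le\epsilon_0(a_j+a_j')$. Here $a$ and $a'$ are the two versions of the differing row, each replaced by zero if it is blank or inactive.

Take $\lambda=2\ell/\epsilon$. Then $\sup|f_t|\le2\epsilon_0W\le\frac1{4\lambda}$. By \eqref{eq:squares}, $\sum_tf_t(j_t)^2\le B:=12\epsilon_0^2WT$, so every sequence is tame. Since $T\le33W\ell/\alpha^2$, we have $3\lambda B\le\epsilon/2$. By Lemma \ref{lem:tool}, the privacy loss exceeds $\epsilon$ with probability at most $e^{-\ell}\le\delta$.

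\paragraph{Utility Analysis.}
Let $\psi(w)=w$ for $w\le1$, and $\psi(w)=1+\log w$ for $w>1$. This function is concave, and $w\psi'(w)=\min\{w,1\}$. The potential $\Psi=\sum_i\psi(w_i)$, summed over the nonblank rows, therefore starts at most $1$ and increases by at most $\eta Q_t(j_t)$ in round $t$.

By \eqref{eq:simplex}, $\min_jQ_t(j)\le0$. Hence, given the past,
\[
\E\,e^{\epsilon_0Q_t(j_t)}=\frac d{\sum_je^{-\epsilon_0Q_t(j)}}\le d.
\]
Multiplying over the rounds and applying Markov's inequality shows that, with probability at least $1-\beta$, the final potential satisfies
\begin{equation}\label{eq:psi}
\Psi\le1+\eta T\log(d/\beta)/\epsilon_0.
\end{equation}

Consider a violated row $i$, and write $g_t=\pi_i(a_{ij_t}-1)$ for the rounds in which it is active. A violated packing row ends with $y_i>(1+\alpha)T$, whether or not it was deactivated. A violated covering row is never deactivated, and ends with $y_i<(1-\alpha)T$. In both cases $\sum_tg_t\ge\alpha T$. Also $|\eta g_t|\le\frac18$, and $\sum_tg_t^2\le4WT$ by \eqref{eq:squares}. Thus
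\[
\log w_i\ge-\log n+\eta\alpha T-4\eta^2WT=-\log n+\frac{\eta\alpha T}2\ge\frac{\eta\alpha T}4,
\]
where the last step uses $\eta\alpha T\ge4\ell$. Each violated row contributes at least $\eta\alpha T/4\ge1$ to $\Psi$. By \eqref{eq:psi}, the number of violated rows is at most
\[
1+\frac{4\log(d/\beta)}{\alpha\epsilon_0}=1+\frac{280\,W\ell\log(d/\beta)}{\alpha^2\epsilon}.
\]
This proves Theorem \ref{thm:width}.\qed

\end{document}
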